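\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\oo}{\mathrm o}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThm1}{Theorem~\ref{thm:normal}}
\newtheorem*{MainThm2}{Theorem~\ref{thm:words}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
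\newtheorem{Problem}[Thm]{Problem}
\numberwithin{equation}{section}

\title[Word maps and self-similar 2-manifolds]{Word maps and normal generation in homeomorphism groups of self-similar 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the group of (orientation-preserving) homeomorphisms, or the mapping class group, of a perfectly self-similar 2-manifold.
Vlamis proved that each element of $G$ is a product of two commutators, and of eight conjugates of any normal generator and its inverse.
We prove the following:
(1) Each element of $G$ is a single commutator and is a product of four conjugates of any normal generator. The number four is optimal for every orientable non-compact manifold in the class.
(2) If a nontrivial word $w$ in a free group is not a proper power, then every normal generator of $G$ is a value of $w$. Every nontrivial word has width at most two.
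(3) For the 2-sphere and for the Cantor set, a nontrivial word induces a surjective map on the group of (orientation-preserving) homeomorphisms if and only if it is not a proper power.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anderson's proof \cite{Anderson} that the groups $\Homeo^+(\bS^2)$ and $\Homeo(2^\bn)$ are simple is quantitative: it writes any element as a product of boundedly many commutators, and of boundedly many conjugates of a given nontrivial element and its inverse.
For the sphere, the best constants were later found by Anderson \cite{AndersonThree} (three conjugates) and by Tsuboi \cite{Tsuboi} (one commutator).

Work on big mapping class groups has produced uncountably many 2-manifolds to which Anderson's argument applies.
Calegari \cite{Calegari} and Calegari--Chen \cite{CalegariChen} treated the complement of a Cantor set in the sphere.
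Using the theory of end spaces of Mann--Rafi \cite{MannRafi}, Malestein--Tao \cite{MalesteinTao} and then Vlamis \cite{Vlamis} treated the following class.

\subsection*{The setting: perfectly self-similar 2-manifolds}

\begin{Def}[\cite{Vlamis}]
A 2-manifold $M$ is \emph{perfectly self-similar} if
(i) each proper compact subset can be moved off itself by a homeomorphism of $M$,
(ii) each separating simple closed curve has a side homeomorphic to $M$ minus a point, and
(iii) $M\#M$ is homeomorphic to $M$.
\end{Def}

Manifolds here are connected, second countable, and without boundary, and they may be non-orientable.
The sphere is the only compact example.
The Cantor tree and blooming Cantor tree surfaces are the basic non-compact ones.

\subsection*{Goals and outline}

Our first goal is to find the best constants for commutators and conjugates in Vlamis's normal generation theorem \cite[Theorem~8.1]{Vlamis}.
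Our second and larger goal is to replace the commutator by an arbitrary word, that is, to solve the equation $w(x_1,\dots,x_r)=g$.
To our knowledge, the result on words is new even for the sphere and the Cantor set.

\begin{itemize}
\item Section~\ref{sec:overview} states the results and compares them with earlier work.
\item Section~\ref{sec:topology} collects the surface topology we need.
\item Sections~\ref{sec:dilations} and~\ref{sec:normal} study dilations and prove the theorem on normal generation.
\item Section~\ref{sec:combinatorics} extracts combinatorial data from a word.
\item Section~\ref{sec:words} realizes these data on $M$ and proves the theorem on words.
\end{itemize}

\section{Overview of results}
\label{sec:overview}

\textbf{Notation.}
Throughout, $M$ is a perfectly self-similar 2-manifold.
As in \cite{Vlamis}, $H(M)$ means $\Homeo^+(M)$ for orientable $M$ and $\Homeo(M)$ for non-orientable $M$, and $\mcg(M)$ is its group of isotopy classes.
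The letter $G$ stands for $H(M)$ or, if $M$ is non-compact, for $\mcg(M)$.

The set $\cM$ of \emph{maximal points} is $M$ itself if $M=\bS^2$, and otherwise it is the Cantor set of maximally stable ends of $M$.
An element normally generates $G$ exactly when it moves a maximal point; this is Anderson's theorem for the sphere and the Purity Theorem \cite{CalegariChen,Vlamis} for non-compact $M$.

\subsection{Normal generation}

For orientable $M$, Malestein--Tao \cite[Theorem~A]{MalesteinTao} wrote each element of $G$ as a product of three commutators and of twelve involutions.
Vlamis \cite[Theorem~8.1]{Vlamis} obtained, for all $M$, two commutators, eight conjugates of $g^{\pm1}$ for any normal generator $g$, and eight elements of any given order.
He later extended the bound of two commutators to telescoping 2-manifolds \cite{VlamisTelescoping}.
We know of no better bounds when $M$ is non-compact.

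\begin{MainThm1}
Let $M$ be a perfectly self-similar 2-manifold.
\begin{enumerate}[(1)]
\item Every element of $G$ is a commutator.
\item If $C_1,\dots,C_4$ are conjugacy classes of normal generators, then $G=C_1C_2C_3C_4$, and $C_1C_2C_3$ contains every normal generator.
\item For each $n\geq2$, every element of $G$ is a product of four elements of order $n$.
\item If $M$ is orientable and non-compact, then some element of $G$ is not a product of three or fewer involutions.
\end{enumerate}
\end{MainThm1}

Since $G$ is normally generated by an involution, (4) shows that four cannot be lowered in (2), even if inverses and shorter products are allowed.
It also shows that (3) is optimal for $n=2$.

Parts (1)--(3) are proved by factoring through \emph{dilations}, which are homeomorphisms with one source and one sink.
This strategy is not ours.
We adapt it from work on spheres and other invertible spaces by Anderson \cite{AndersonThree}, Nunnally \cite{Nunnally}, and Tsuboi \cite{Tsuboi}; see also Bhat--Vlamis \cite{BhatVlamis}, who treat Euclidean spaces and annuli and also consider verbal width.
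In particular, the last assertion of (2) is the analog for $M$ of Anderson's three conjugates theorem.

\subsection{Word maps}

Let $F$ be a free group of finite rank, and let $w\in F$ be nontrivial.
A \emph{value} of $w$ in $G$ is an element $\rho(w)$, where $\rho\colon F\to G$ is a homomorphism.
The word $w$ is \emph{surjective} on $G$ if every element is a value, and it is a \emph{proper power} if $w=u^m$ for some $u\in F$ and $m\geq2$.

\begin{MainThm2}
Let $M$ be a perfectly self-similar 2-manifold, and let $w\in F$ be nontrivial.
\begin{enumerate}[(1)]
\item If $w$ is not a proper power, then every normal generator of $G$ is a value of $w$.
\item If $w$ is a proper power, then some normal generator of $G$ is not a value of $w$.
\item In both cases, every element of $G$ is a product of two values of $w$.
\end{enumerate}
\end{MainThm2}

For Anderson's two simple groups, this determines the width of every word.

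\begin{Cor}
\label{cor:sphere}
A nontrivial word is surjective on $\Homeo^+(\bS^2)$ if and only if it is not a proper power.
The same holds for $\Homeo(2^\bn)$.
In both groups, nontrivial proper powers have width exactly two.
\end{Cor}

Tsuboi's theorem in dimension two is the case $w=[x_1,x_2]$.
The corollary is a topological counterpart of the theorem of Lyndon, Mycielski, and Dougherty--Mycielski that words other than proper powers are surjective on infinite symmetric groups (see \cite{DoughertyMycielski}).
In dimension one, Adeleke--Holland \cite{AdelekeHolland} studied the corresponding problem for order automorphisms of the line.

Here is the idea behind Theorem~\ref{thm:words}(1).
A left order on the one-relator group $F/\langle\!\langle w\rangle\!\rangle$ singles out a highest and a lowest occurrence in $w$ of a generator $x$.
Extremal occurrences are a familiar tool in one-relator group theory; see Duncan--Howie \cite{DuncanHowie} and Louder--Wilton \cite{LouderWilton}.
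We use them to build an action of $F$ on $M$, and then we alter the image of $x$ twice.
The first alteration, governed by the lowest occurrence, makes $w$ agree with a conjugate of the given element outside one half-space.
The second, governed by the highest occurrence, removes the remaining error by an infinite product in the style of Anderson.

For non-compact $M$, we leave one case open.
Theorem~\ref{thm:normal}(1) settles it for the commutator.

\begin{Problem}
Let $M$ be non-compact, and suppose that $w$ is not a proper power.
Is every element of $G$ that fixes all maximal points a value of $w$?
\end{Problem}

\section{Topology of perfectly self-similar 2-manifolds}
\label{sec:topology}

\subsection{Definitions, notations, and conventions}

Let $\cE(M)$ be the space of ends of $M$.
Homeomorphisms between sets of ends are required to respect the non-planar and the non-orientable ends.
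We let $H(M)$ act on the Freudenthal compactification $X=M\cup\cE(M)$, a compact metrizable space containing $\cM$.

A family of sets in a compact metric space is \emph{null} if, for each $\ep>0$, only finitely many members have diameter greater than $\ep$.
Given elements of $H(M)$ supported in the respective members of a null family of pairwise-disjoint closed subsets of $X$, their infinite product is again an element of $H(M)$.

Suppose that a separating simple closed curve in $M$ has maximal points on both sides.
We call the closure $D$ in $X$ of either side a \emph{half-space}, and we write $D^\oo$ for its interior and $D^*$ for the opposite half-space.
These are the half-spaces of \cite{MalesteinTao,Vlamis} with their ends attached.
A finite family of half-spaces is \emph{loose} if its members are pairwise disjoint and their union misses a maximal point.
We write $E\prec D$ if $(E,D^*)$ is loose.

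\subsection{Half-spaces}

We use the following facts from \cite[Sections~3, 4, and~7]{Vlamis}.
The set $\cM$ is nonempty, compact, perfect, and $H(M)$-invariant, and each of its points has a neighborhood basis of half-spaces.
If $M$ is non-compact, then every clopen subset of $\cE(M)$ that meets $\cM$ is homeomorphic to $\cE(M)$ \cite[Proposition~4.2]{Vlamis}.
Also, since proper compact sets can be displaced, $M$ is planar or of infinite genus, and $M$ is orientable or infinitely non-orientable.

\begin{Lem}
\label{lem:extend}
The group $H(M)$ acts transitively on half-spaces.
Moreover, suppose that $f_1,\dots,f_k\in H(M)$ and that $(D_1,\dots,D_k)$ and $(f_1D_1,\dots,f_kD_k)$ are loose.
Then some $f\in H(M)$ agrees with $f_i$ on $D_i$ for every $i$.
\end{Lem}

\begin{proof}
Consider the subsurface of $M$ complementary to a loose family of $k$ half-spaces.
By the facts above, it has the same genus, orientability class, and end space as $M$.
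By the classification of surfaces \cite{Richards}, it is homeomorphic to $M$ with $k$ open disks removed.
So any two such subsurfaces are related by a homeomorphism that matches the boundary circles in a prescribed order.
In the orientable case we may take it to preserve orientation.
In the non-orientable case, boundary slides let us prescribe its orientation behavior on each boundary circle separately.
The case $k=1$ gives transitivity.
In general, after an isotopy in a collar, the homeomorphism agrees with $f_i$ on $\partial D_i$, and we glue.
\end{proof}

\subsection{Planar models}

The next lemma lets us transfer constructions from the sphere to $M$.
Special cases appear in \cite{MalesteinTao,Vlamis}.

\begin{Lem}
\label{lem:graft}
Let $K\subset\bS^2$ be compact and totally disconnected, with at least two points, and suppose that its set $I$ of isolated points is dense.
Let $\{B_i\}_{i\in I}$ be a null family of pairwise-disjoint closed disks with $i\in B_i^\oo$ and $B_i\cap K=\{i\}$.
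Form $N$ from $\bS^2\ssm(K\ssm I)$ by replacing each $B_i$ with a copy of $M$ minus an open disk.
Then $N$ is homeomorphic to $M$, and the copies form a null family of half-spaces.
\end{Lem}

\begin{proof}
If $M=\bS^2$, we interpret the construction as leaving the sphere unchanged; in particular, $K\ssm I$ is not removed.
So assume that $M$ is non-compact.
The manifolds $N$ and $M$ have the same genus and orientability class, so we only need to compare their ends.
The space $\cE(N)$ is the union of $K\ssm I$ and of clopen sets $E_i\cong\cE(M)$, for $i\in I$.
A point of $K\ssm I$ has a neighborhood basis pulled back from $K$ under the map that collapses each $E_i$ to $i$.

Embed $K$ in the Cantor set $\cM$, and fix a metric $d$ on $\cE(M)$.
Partition $\cE(M)\ssm K$ into a null sequence of nonempty compact open sets $V_n$, and choose $i_n\in I$ with $d(i_n,V_n)\leq d(K,V_n)+1/n$.
Sending $V_n$ to $i_n$ defines a continuous retraction $r\colon\cE(M)\to K$ whose fibers over $K\ssm I$ are single points.
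For $i\in I$, the fiber $r^{-1}(i)$ is clopen and meets $\cM$, so it is homeomorphic to $E_i$.
These homeomorphisms and the identity of $K\ssm I$ combine to a continuous bijection $\cE(M)\to\cE(N)$, which is a homeomorphism by compactness.
In both manifolds, the ends in $K\ssm I$ are non-planar (resp., non-orientable) exactly when $M$ is.
Hence $N\cong M$.

Each copy contains maximal ends, so it is a half-space.
The copies form a null family because the $B_i$ do, and because they accumulate only on $K\ssm I$.
\end{proof}

An orientation-preserving homeomorphism of $\bS^2$ that preserves $K$ and permutes the $B_i$ compatibly with the gluing maps induces an element of $H(N)$, which permutes the copies by their tautological identifications.
For example, a rotation of order $n$ gives an element of $H(M)$ of order $n$ that cyclically permutes $n$ disjoint half-spaces.
Its image in $G$ is a normal generator of order $n$.

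\section{Dilations}
\label{sec:dilations}

\begin{Def}
A \emph{chain} is a sequence $(D_n)_{n\in\bz}$ of half-spaces such that $D_{n+1}\prec D_n$ for all $n$ and such that $\bigcap D_n$ and $\bigcap D_n^*$ are single points.
An element $\delta\in H(M)$ is a \emph{dilation} if there is a chain with $\delta D_n=D_{n+1}$ for all $n$.
\end{Def}

The two limit points of a chain are maximal, and any pair $E\prec D$ occurs as consecutive terms of a chain.
Nonzero powers of dilations are dilations.
To show that $\delta$ is a dilation, it suffices to find $D$ with $\delta D\prec D$ such that $\delta^nD$ and $\delta^{-n}D^*$ shrink to points as $n\to\infty$.

\begin{Lem}
\label{lem:chains}
The group $H(M)$ acts transitively on chains.
Every chain is shifted by a dilation, and the dilations form a single conjugacy class.
\end{Lem}

\begin{proof}
Let $(D_n)$ and $(D_n')$ be chains, and choose $f_n\in H(M)$ with $f_nD_n=D_n'$.
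By Lemma~\ref{lem:extend}, there is $\psi_n\in H(M)$ agreeing with $f_n$ on $D_n^*$ and with $f_{n+1}$ on $D_{n+1}$.
The restrictions of the $\psi_n$ to the sets $D_n\cap D_{n+1}^*$ fit together and extend continuously to the limit points.
This gives $\psi\in H(M)$ with $\psi D_n=D'_n$ for all $n$.
Taking $D_n'=D_{n+1}$ produces a dilation.

If $\delta$ and $\delta'$ shift the two chains, we may take $f_n=(\delta')^nf_0\delta^{-n}$ and $\psi_n=(\delta')^n\psi_0\delta^{-n}$.
Then $\psi\delta=\delta'\psi$.
\end{proof}

\begin{Prop}
\label{prop:two}
If $a,b\in H(M)$ each move a maximal point, then $\delta=a\psi b\psi^{-1}$ is a dilation for some $\psi\in H(M)$.
\end{Prop}

\begin{proof}
The conclusion is symmetric in $a$ and $b$, so there are two cases.

\emph{Case 1: $a^2$ moves a maximal point.}
Choose half-spaces $A$ and $B$ such that $(a^{-1}A,A,aA)$ and $(B,bB)$ are loose.
Choose $B_+$ and $B_-$ such that $(B_-,B^*,B_+)$ is loose, and choose $f\in H(M)$ with $fA=B^*$.
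As $b^{\pm1}B_\pm\prec B^*$, there are dilations $\sigma_\pm$ such that $\sigma_\pm A=f^{-1}b^{\pm1}B_\pm$ and such that $\sigma_\pm^nA$ shrinks to a point.
By Lemma~\ref{lem:extend}, there is $\psi\in H(M)$ with
\[
\psi^{-1}=f \ \text{ on } A,
\qquad
\psi^{-1}=b^{\mp1}f\sigma_\pm a^{\mp1}\ \text{ on } a^{\pm1}A,
\]
since the prescribed images are $B^*$ and $B_\pm$.
On $A$ we then have $\psi b^{\pm1}\psi^{-1}a^{\pm1}=\psi f\sigma_\pm=\sigma_\pm$.
In other words, $\delta a=a\sigma_+$ and $\delta^{-1}=\sigma_-$ on $A$.
Therefore $\delta^n(aA)$ and $\delta^{-n}A$ shrink to points.
Finally,
\[
\delta A^*=a\psi bB\subset a\psi B^*=aA\prec A^*,
\]
so $\delta$ is a dilation.

\emph{Case 2: $a^2$ and $b^2$ fix $\cM$ pointwise.}
Choose half-spaces $A_0\succ A_1\succ\cdots$ shrinking to a maximal point moved by $a$, with $(A_0,aA_0)$ loose.
As $a^2$ fixes this point, we can arrange that $a^{-1}A_{n+1}\subset aA_n$.
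Choose $B_0\succ B_1\succ\cdots$ in the same way for $b$.
Define two chains by setting, for $n\geq0$,
\[
D_n=aA_n,\quad D_{-1-n}=A_n^*,\qquad E_n=B_n,\quad E_{-1-n}=(bB_n)^*.
\]
By Lemma~\ref{lem:chains}, choose $\psi$ with $\psi E_n=D_{n-2}$ for all $n\in\bz$.
Thus $\psi B_n=D_{n-2}$ and $\psi bB_n=A_{n+2}$ for $n\geq0$.
It follows that $\delta D_{n-2}=D_{n+2}$ for $n\geq0$, and that for $n\geq1$
\[
\delta^{-1}A_n\subset\psi b^{-1}\psi^{-1}D_{n-1}=\psi b^{-1}B_{n+1}\subset\psi bB_n=A_{n+2}.
\]
The half-space $D_{-2}=A_1^*$ now shows that $\delta$ is a dilation.
\end{proof}

\begin{Prop}
\label{prop:product}
Every $f\in H(M)$ is a product of two dilations.
\end{Prop}

\begin{proof}
It suffices to find a dilation $\delta$ such that $f\delta$ is a dilation.
If $f$ moves a maximal point, apply Proposition~\ref{prop:two} to $f$ and any dilation.
Otherwise, take two distinct maximal points.
Both are fixed by $f$, so by continuity they are the limit points of a chain with $fD_{n+1}\subset D_n$ for all $n\in\bz$.
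Let $\delta$ be a dilation with $\delta D_n=D_{n+2}$ for all $n$.
Then $f\delta D_n\subset D_{n+1}\prec D_n$.
Hence $(f\delta)^nD_0\subset D_n$ and $(f\delta)^{-n}D_0^*\subset D_{-n}^*$ for $n\geq 0$, and $f\delta$ is a dilation.
\end{proof}

\section{Normal generation}
\label{sec:normal}

\begin{Thm}
\label{thm:normal}
Let $M$ be a perfectly self-similar 2-manifold.
\begin{enumerate}[(1)]
\item Every element of $G$ is a commutator.
\item If $C_1,\dots,C_4$ are conjugacy classes of normal generators, then $G=C_1C_2C_3C_4$, and $C_1C_2C_3$ contains every normal generator.
\item For each $n\geq2$, every element of $G$ is a product of four elements of order $n$.
\item If $M$ is orientable and non-compact, then some element of $G$ is not a product of three or fewer involutions.
\end{enumerate}
\end{Thm}

For (4) we need a standard property of Dehn twists.
The argument is Thurston's (see \cite{ShortWiest}).

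\begin{Lem}
\label{lem:twists}
If $M$ is orientable and non-compact, then a nonempty product of right Dehn twists about boundaries of half-spaces is nontrivial in $\mcg(M)$.
\end{Lem}

\begin{proof}
Give $M$ a complete hyperbolic metric of the first kind.
Represent the twists by diffeomorphisms supported in compact annuli, and choose a half-space $E$ disjoint from these annuli.
Fix a component $\widetilde E$ of the preimage of $E\cap M$ in the universal cover, and lift each twist so that it is the identity on $\widetilde E$.
The lifts extend to the circle at infinity, where they fix the limit set of the stabilizer of $\widetilde E$, an infinite set.

Cut the circle at a point of this set.
Each lift shears to the right, as seen from $\widetilde E$, along every lift of its curve.
So each lift moves every point of the resulting interval weakly in one and the same direction, and it moves some point.
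The product of the lifts is therefore nontrivial on the circle, and it has infinitely many fixed points there.
Hence it does not agree on the circle with a deck transformation, as it would if the product of the twists were isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
It is enough to prove (1) and (2) for $H(M)$.
Let $\Delta$ be the conjugacy class of dilations.
We have $\Delta=\Delta^{-1}$ and $H(M)=\Delta\Delta$.
So every element has the form $\delta\cdot\psi\delta^{-1}\psi^{-1}$, which is (1).

By Proposition~\ref{prop:two}, both $C_1C_2$ and $C_3C_4$ contain $\Delta$, so their product is $H(M)$.
If $f$ is a normal generator, the same proposition gives $c\in C_3$ with $fc^{-1}\in\Delta\subset C_1C_2$.
This proves (2).
Part (3) is (2) applied to the normal generator of order $n$ constructed after Lemma~\ref{lem:graft}.

For (4), suppose that $f=abc$ with $a^2=b^2=c^2=1$.
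Then $f\cdot cfc=(ab)^2$, and $a$ conjugates this element to its inverse.
So a product of four conjugates of $f$ is trivial.
By Lemma~\ref{lem:twists}, $f$ cannot be a right Dehn twist about the boundary of a half-space, in $\mcg(M)$ or in $H(M)$.
\end{proof}

\section{Combinatorics of a word}
\label{sec:combinatorics}

\subsection{Definitions, notations, and conventions}
\label{subsec:normalize}

Fix a basis of $F$ and a nontrivial cyclically reduced word $w$ that is not a proper power.
Let $x$ be a basis element, and suppose that the letters $x^{\pm1}$ occur $k\geq2$ times in $w$ altogether.
Number these occurrences $x^{\ep_1},\dots,x^{\ep_k}$ from right to left.
Let $q_j$ be the part of $w$ to the right of the $j$th occurrence, and put
\[
p_j=q_j\ \text{ if }\ep_j=1,\qquad p_j=x^{-1}q_j\ \text{ if }\ep_j=-1.
\]
Each $p_j$ is a terminal subword of $w$.
These subwords record the effect of changing the value of $x$.

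\begin{Lem}
\label{lem:substitute}
Let $\rho\colon F\to H(M)$ be a homomorphism, and let $s\in H(M)$.
Define $\rho_s$ by $\rho_s(x)=\rho(x)s$ and by $\rho_s=\rho$ on the other basis elements.
Put $S_j=\rho(p_j)^{-1}s^{\ep_j}\rho(p_j)$.
If $p$ is a terminal subword of $w$ containing $l$ of the occurrences, then
\[
\rho_s(p)=\rho(p)\,S_l\cdots S_1 .
\]
\end{Lem}

\begin{proof}
Induct on the length of $p$, using $(\rho(x)s)^{\ep_j}\rho(q_j)=\rho(x^{\ep_j}q_j)S_j$.
\end{proof}

Let $\Gamma=F/\langle\!\langle w\rangle\!\rangle$.
We use two classical theorems.
First, as $w$ is not a proper power, $\Gamma$ is locally indicable \cite{Brodskii,Howie}, and so it has a left-invariant total order \cite{BurnsHale}.
Second, no nonempty proper subword of $w$ is trivial in $\Gamma$ \cite{Weinbaum}.

For $j<l$, the element $p_lp_j^{-1}$ is a subword of $w$.
It is nonempty because $w$ is reduced, and proper because $w$ is cyclically reduced.
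Hence $p_1,\dots,p_k$ are distinct in $\Gamma$.
Let $p_i$ be the largest.
Inverting $w$ leaves the set $\{p_j\}\subset\Gamma$ unchanged and reverses the signs, so we may assume that $\ep_i=1$.
Passing to the cyclic permutation $p_iwp_i^{-1}$ replaces this set by $\{p_jp_i^{-1}\}$.
We then pass to the left order in which $\alpha$ precedes $\beta$ if $\alpha p_i<\beta p_i$.
Thus, after inverting and conjugating $w$ if necessary, we may and do assume that
\begin{equation}
\label{eq:normal}
\ep_1=1,\qquad p_1=1,\qquad p_j<1\text{ in }\Gamma\text{ for }j\neq1 .
\end{equation}

\textbf{Notation.}
Let $b\neq1$ be the index for which $p_b$ is smallest in $\Gamma$.
Put $t_j=p_j^{-1}$, and let $T\subset F$ be the monoid generated by $t_2,\dots,t_k$.
These generators are positive in $\Gamma$, so no nonempty product of them is trivial.

\subsection{Exponents}

The first lemma supplies the exponents for an infinite product.

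\begin{Lem}
\label{lem:exponents}
There is a function $\vp\colon F\to\bz$ that vanishes off $T$ and satisfies, for $\gamma\in T$,
\[
\sum_{j=1}^k\ep_j\,\vp(p_j\gamma)=
\begin{cases}1&\text{if }\gamma=1,\\0&\text{otherwise.}\end{cases}
\]
\end{Lem}

\begin{proof}
Present $F$ by its basis, one more generator $z$, and the relation $z=w$.
Let $Y$ be the Cayley complex of this presentation, with the convention that an edge labelled $a$ runs from $\gamma$ to $a\gamma$.
It is simply connected.
Let $e_\gamma$ be the $x$-edge starting at $\gamma$, and let $c_\gamma$ be the 2-cell whose boundary reads $w$ from $\gamma$ to $w\gamma$ and returns along a $z$-edge.
The $x$-edges of $c_\gamma$ are the $e_{p_j\gamma}$, with signs $\ep_j$.

Delete the open cells $e_\gamma$ and $c_\gamma$ for all $\gamma\in T$.
What remains is a subcomplex $Y_0$, because $p_j\gamma\in T$ implies $\gamma\in T$.
The cellular chain complex of $(Y,Y_0)$ is
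\[
\partial\colon\bigoplus_{\gamma\in T}\bz c_\gamma\longrightarrow\bigoplus_{\gamma\in T}\bz e_\gamma,
\qquad
\partial c_\gamma=\sum_{j:\,p_j\gamma\in T}\ep_je_{p_j\gamma}.
\]
The map $\partial$ is injective.
Indeed, since no nonempty product of $t_2,\dots,t_k$ is trivial, the finite support of a nonzero chain contains a cell $c_\gamma$ such that it contains none of $c_{t_2\gamma},\dots,c_{t_k\gamma}$.
Then $e_\gamma$ has nonzero coefficient in the boundary of the chain.

The cokernel of $\partial$ is $H_1(Y,Y_0)$.
It embeds in $H_0(Y_0)$ because $H_1(Y)=0$, and so it is free abelian.
Hence $\partial$ has a left inverse.
The homomorphism that reads off the coefficient of $c_1$ therefore has the form $\Phi\circ\partial$, and we set $\vp(\gamma)=\Phi(e_\gamma)$ for $\gamma\in T$.
\end{proof}

\subsection{Walls}

Write $A^c=F\ssm A$.
Two subsets $A$ and $B$ of $F$ are \emph{compatible} if one of $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ is empty.
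This is the pattern formed by the sides of two disjoint separating curves.

\begin{Prop}
\label{prop:walls}
There are infinite subsets $\sZ$ and $\sD$ of $F$ with the following properties.
\begin{enumerate}[(i)]
\item The sets $\gamma\sZ$ and $\gamma\sD$, for $\gamma\in F$, are pairwise compatible.
\item The sets $\sZ$, $w\sZ$, $\sD$, and $\langle w\rangle$ are pairwise disjoint.
\item $T\ssm\{1\}\subset\sZ$.
\item $p_j^{-1}p_b\sZ^c\subset\sD$ for $j<b$, and $wp_j^{-1}p_b\sZ^c\subset\sD$ for $j>b$.
\end{enumerate}
\end{Prop}

\begin{proof}
We will obtain the sets from walls in a simply connected band complex.

\emph{The complex.}
In the lexicographic order, $\Gamma\times\bq$ is order-isomorphic to $\bq$.
Completing it, we get an action of $\Gamma$ on $\br$ by increasing homeomorphisms.
In a suitable coordinate, the intervals $\alpha[-1,1]$, for $\alpha\in\Gamma$, are pairwise disjoint and are ordered as $\Gamma$ is.
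Let $F$ act on $\br$ through $\Gamma$, so that $w$ acts trivially.

Let $\mathcal T$ be the usual Cayley tree of $F$, on which $F$ acts from the left, and let $e=[1,x^{-1}]$.
Assign the interval $\gamma[p_b\cdot0,\,0]$ to the edge $\gamma e$, and assign $\br$ to all other edges and to all vertices.
Let $\cK\subset\mathcal T\times\br$ be the union of the products of the vertices and edges with their intervals.
It is invariant under the diagonal action of $F$.
It is simply connected, as it is a tree of spaces with contractible vertex and edge spaces.
We call the second coordinate the \emph{height}, and we put $z_\gamma=\gamma\cdot(1,0)\in\cK$.

\emph{The walls.}
A \emph{wall} is a component of the level set of $\cK$ at a height $\gamma\cdot(\pm\frac12)$, for some $\gamma\in F$.
The group $F$ permutes the walls, distinct walls are disjoint, and no wall contains a point $z_\gamma$.
The endpoints of the assigned intervals lie in the orbit of $0$, so each wall has a product neighborhood.
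As $\cK$ is simply connected, each wall has exactly two complementary components: an \emph{upper side}, containing the upper half of this neighborhood, and a \emph{lower side}.
A path with nondecreasing height cannot leave the upper side of a wall.
Moreover, connectedness gives the following rule for distinct walls $\Lambda$ and $\Lambda'$:
\begin{itemize}
\item[$(*)$] the side of $\Lambda$ not containing $\Lambda'$ is disjoint from the side of $\Lambda'$ not containing $\Lambda$.
\end{itemize}

The vertices of the segment $\sigma=[1,w^{-1}]\subset\mathcal T$ are the inverses of the terminal subwords of $w$.
Its $x$-edges are, in order, $t_1e,\dots,t_ke$, and $t_1e=e$ is its first edge.
The interval assigned to $t_je$ is $[p_j^{-1}p_b\cdot0,\ p_j^{-1}\cdot0]$.
This interval always contains $0$.
It contains $\frac12$ if and only if $j\neq1$, and it contains $-\frac12$ if and only if $j\neq b$.
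In particular, if $\ell=\bigcup_mw^m\sigma$ is the axis of $w$, then $\ell\times\{0\}\subset\cK$.

Let $\Lambda_+$ be the wall through $(w^{-1},\frac12)$, and let $\Lambda_-$ be the wall through $(1,-\frac12)$.
Moving horizontally along $\sigma$, we find that
\begin{equation}
\label{eq:points}
\begin{gathered}
(t_j,\tfrac12)\in\Lambda_+\ \text{ for } j\neq1,\\
(t_j,-\tfrac12)\in\Lambda_-\ \text{ for } j<b,\qquad
(t_j,-\tfrac12)\in w^{-1}\Lambda_-\ \text{ for } j>b.
\end{gathered}
\end{equation}
Let $\sZ$ be the set of $\gamma$ for which $z_\gamma$ is on the upper side of $\Lambda_+$.
Let $\sD$ be the set of $\gamma$ for which $z_\gamma$ is on the lower side of $\Lambda_-$.

\emph{The four properties.}
Property (i) follows from $(*)$.

The walls $\Lambda_+$ and $w\Lambda_+$ are distinct: they project to opposite sides of the edge $e$, whose interval omits $\frac12$.
Each of the three walls $\Lambda_+$, $w\Lambda_+$, $\Lambda_-$ is joined to the connected set $\ell\times\{0\}$ by a vertical segment that meets no other wall.
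So $\ell\times\{0\}$ is on the lower side of the first two and on the upper side of the third, and each of the three walls has the other two on the same side as $\ell\times\{0\}$.
Since $z_{w^m}\in\ell\times\{0\}$ for all $m$, (ii) follows from $(*)$.

For $j\neq1$, there is a path with nondecreasing height from $z_1$ to $z_{t_j}$: follow $\sigma\times\{0\}$ to $(t_j,0)$, and then go straight up.
By \eqref{eq:points}, it crosses $\Lambda_+$ into the upper side.
Concatenating translates of these paths proves (iii).

Now let $j\neq b$.
By \eqref{eq:points}, the wall $\Lambda=p_j^{-1}p_b\Lambda_+$ contains the point $(t_j,\ p_j^{-1}p_b\cdot\frac12)$, whose height is less than $-1$.
Go straight up from this point to $(t_j,-\frac12)$.
We arrive on the wall $\Lambda'$, where $\Lambda'=\Lambda_-$ if $j<b$ and $\Lambda'=w^{-1}\Lambda_-$ if $j>b$.
So $\Lambda'$ is on the upper side of $\Lambda$, and $\Lambda$ is on the lower side of $\Lambda'$.
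By $(*)$, the lower side of $\Lambda$ is contained in the lower side of $\Lambda'$.
This is (iv).

Finally, $\sZ$ is infinite by (iii), and $\sD\supset p_b\sZ^c$ is infinite by (ii).
\end{proof}

\section{Word maps}
\label{sec:words}

\begin{Thm}
\label{thm:words}
Let $M$ be a perfectly self-similar 2-manifold, and let $w\in F$ be nontrivial.
\begin{enumerate}[(1)]
\item If $w$ is not a proper power, then every normal generator of $G$ is a value of $w$.
\item If $w$ is a proper power, then some normal generator of $G$ is not a value of $w$.
\item In both cases, every element of $G$ is a product of two values of $w$.
\end{enumerate}
\end{Thm}

We need two more lemmas.
The first turns compatible subsets of $F$ into half-spaces.

\begin{Lem}
\label{lem:realize}
Let $\cA$ be a finite family of pairwise-compatible infinite subsets of $F$ that is closed under complements.
Then there are a homomorphism $\rho\colon F\to H(M)$, a half-space $U$, and half-spaces $[A]$, for $A\in\cA$, such that:
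\begin{enumerate}[(i)]
\item the half-spaces $\rho(\gamma)U$, for $\gamma\in F$, are pairwise disjoint and form a null family;
\item $\rho(\gamma)U\subset[A]^\oo$ whenever $\gamma\in A$;
\item $[A^c]=[A]^*$, and $[A]\subset[B]^\oo$ whenever $A\subsetneq B$;
\item $\rho(a)[A]=[aA]$ whenever $a$ is a basis element and $A,aA\in\cA$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K$ be the Stone space of the countable Boolean algebra generated by the singletons of $F$ and the left translates of the members of $\cA$.
Then $K$ is compact, metrizable, and totally disconnected, and its isolated points form a dense copy of $F$.
The left action of $F$ extends to $K$, and each $A\in\cA$ has clopen closure.
Embed $K$ in a great circle of $\bS^2$.
Choose a null family of pairwise-disjoint closed round disks $B_\gamma'$, where $B_\gamma'$ is centered at $\gamma\in F$ and contains no other point of $K$.
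Let $B_\gamma$ be the concentric disk of half the radius, and fix an orientation-preserving parametrization of it by the unit disk that sends $0$ to $\gamma$.

Let $a$ be a basis element.
Its action on $K$ extends to a homeomorphism $f_a$ of $\bS^2$ \cite{Richards}.
Composing with the reflection in the great circle if necessary, we may assume that $f_a$ preserves orientation.
Precompose $f_a$ with radial contractions supported in the $B'_\gamma$, so that $f_aB_\gamma\subset B_{a\gamma}^\oo$ for all $\gamma$.
By the Schoenflies theorem, we can then postcompose with homeomorphisms supported in the $B'_{a\gamma}$ so that $f_a$ maps each $B_\gamma$ onto $B_{a\gamma}$, respecting the parametrizations.

The planar surface $\Sigma=\bS^2\ssm(K\cup\bigcup B_\gamma)$ has end space $K$.
The finitely many partitions $\{A,A^c\}$ give pairwise-compatible clopen partitions of $K$.
They are therefore induced by pairwise-disjoint simple closed curves $c_A=c_{A^c}$ in $\Sigma$.
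Let $A$ range over the members of $\cA$ with $aA\in\cA$.
The multicurves $\{f_ac_A\}$ and $\{c_{aA}\}$ induce the same partitions of $K$.
Take a compact subsurface of $\Sigma$ that contains both multicurves in its interior and has no relatively compact complementary component.
It is planar, and the two multicurves induce the same partitions of its boundary components.
By the change of coordinates principle, a homeomorphism supported in this subsurface carries each $f_ac_A$ to $c_{aA}$.
Replace $f_a$ by its composition with this homeomorphism.

Now apply Lemma~\ref{lem:graft}, using the parametrizations as gluing maps.
Let $\rho(a)$ be induced by $f_a$, and let $U$ be the half-space that replaces $B_1$.
Then $\rho(\gamma)U$ is the half-space that replaces $B_\gamma$.
Let $[A]$ be the side of $c_A$ that contains $\rho(\gamma)U$ for $\gamma\in A$.
Properties (i)--(iv) hold by construction.
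\end{proof}

\begin{Lem}
\label{lem:roots}
For each $m\geq2$, there is $f\in H(M)$ whose restriction to $\cM$ is not an $m$th power in $\Homeo(\cM)$.
\end{Lem}

\begin{proof}
View $\bS^2$ as the cylinder $(\br/2\pi\bz)\times\br$ with two poles added.
Let $f$ be the time-one map of the flow $\dot\theta=-\sin(m\theta)$, $\dot y=-y$, composed with the rotation by $2\pi/m$.
Its attracting periodic points form a single orbit $O=\{(2\pi j/m,0)\}$ of size $m$.
The iterates of a small disk about $(0,1)$ are pairwise disjoint and form a null family.
They accumulate on $O$ in forward time and on a pole in backward time.
Apply Lemma~\ref{lem:graft} to these disks, with gluing maps transported by $f$.
We obtain $f\in H(M)$ such that $O$ is the set of attracting periodic points of $f|_\cM$.

An $m$th root $u$ of $f|_\cM$ would commute with $f|_\cM$, and so it would preserve $O$.
As $u^m$ is transitive on $O$, the map $u$ would act on $O$ as an $m$-cycle.
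But then $u^m$ would fix $O$ pointwise, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
We begin with (1), for which we may take $G=H(M)$.
If some basis element occurs exactly once in a cyclic reduction of $w$, then $w$ is surjective on every group.
The set of normal generators is invariant under conjugation and inversion, and the set of values of a word is invariant under conjugation.
So we may assume that $w$ is as in Section~\ref{subsec:normalize} and satisfies \eqref{eq:normal}.
Let $g\in H(M)$ move a maximal point.
It suffices to show that some conjugate of $g$ is a value of $w$.

\emph{Step 1: the model.}
Take $\sZ$ and $\sD$ from Proposition~\ref{prop:walls}.
Let $\cA$ consist of $\sD$, the sets $\gamma\sZ$ with $|\gamma|\leq3|w|$, and their complements, where $|\cdot|$ is word length.
Let $\rho$ and $U$ be given by Lemma~\ref{lem:realize}, and put
\[
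Z=[\sZ],\qquad D=[\sD],\qquad W=\rho(w),\qquad P_j=\rho(p_j).
\]
By induction on length, $\rho(\gamma)Z=[\gamma\sZ]$ whenever $|\gamma|\leq3|w|$.
Proposition~\ref{prop:walls} now gives:
\begin{enumerate}[(a)]
\item the family $(Z,WZ,U,D)$ is loose, as its members are disjoint and miss $WU$;
\item $\rho(t)U\subset Z$ for all $t\in T\ssm\{1\}$;
\item $P_j^{-1}P_bZ^*\subset D$ for $j<b$, and $P_j^{-1}P_bZ^*\subset W^{-1}D$ for $j>b$.
\end{enumerate}

As $\cM$ is perfect, $g$ moves infinitely many maximal points.
So there are half-spaces $Z'$ and $U'$ such that $(Z',gZ',U',gU')$ is loose.
Choose $f\in H(M)$ with $fZ'=Z$.
By Lemma~\ref{lem:extend}, some element of $H(M)$ carries this family to $(Z,WZ,U,D)$ and agrees with $f$ on $Z'$ and with $Wfg^{-1}$ on $gZ'$.
After conjugating $g$ by this element, we have
\begin{equation}
\label{eq:position}
g=W\ \text{ on }Z,\qquad gU=D.
\end{equation}

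\emph{Step 2: confining the error to $U$.}
By \eqref{eq:position}, $u=W^{-1}g$ is supported in $Z^*$.
Apply Lemma~\ref{lem:substitute} with $s=P_bu^{\ep_b}P_b^{-1}$, and put $\rho'=\rho_s$.
Then $S_b=u$, and each $S_j$ is supported in $P_j^{-1}P_bZ^*$.
By (c), both
\[
v_0=S_{b-1}\cdots S_1\qquad\text{and}\qquad v_1=WS_k\cdots S_{b+1}W^{-1}
\]
are supported in $D$, and
\[
\rho'(w)=WS_k\cdots S_1=v_1Wuv_0=v_1gv_0 .
\]
Define $h$ by $h^{-1}=g^{-1}v_0v_1g$.
It is supported in $g^{-1}D=U$, and so it commutes with $v_0$.
Therefore
\begin{equation}
\label{eq:error}
\rho'(w)\,h=v_1ghv_0=v_0^{-1}gv_0 .
\end{equation}

We claim that
\begin{equation}
\label{eq:same}
\rho'(t)=\rho(t)\ \text{ on }U\qquad\text{for all }t\in T.
\end{equation}
By (a), both $D$ and $W^{-1}D$ are disjoint from $Z$.
So every $S_j$, including $S_b=u$, is the identity on $Z$.
By Lemma~\ref{lem:substitute}, $\rho'(p_j)=P_j$ on $Z$ for all $j$.
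Suppose that \eqref{eq:same} holds for $t$, and let $j\neq1$ and $y\in U$.
Since $t_jt\neq1$, the point $\rho(t_jt)y$ lies in $Z$ by (b).
Hence $\rho'(p_j)$ sends it to $\rho(t)y=\rho'(t)y$, which says that $\rho(t_jt)y=\rho'(t_jt)y$.
The claim follows by induction.

\emph{Step 3: removing the error.}
For $t\in T$, let $h_t=\rho'(t)h\rho'(t)^{-1}$.
By \eqref{eq:same}, $h_t$ is supported in $\rho(t)U$.
These half-spaces are pairwise disjoint and form a null family.
So, with $\vp$ as in Lemma~\ref{lem:exponents}, we may define
\[
s'=\prod_{t\in T}h_t^{\vp(t)}\in H(M).
\]
Apply Lemma~\ref{lem:substitute} to $\rho'$ and $s'$, and put $\rho''=(\rho')_{s'}$.
Since $t_jT\subset T$ and $\vp$ vanishes off $T$, the $j$th factor in that lemma is
\[
S_j'=\rho'(t_j)(s')^{\ep_j}\rho'(t_j)^{-1}
=\prod_{t\in T}h_{t_jt}^{\ep_j\vp(t)}
=\prod_{\gamma\in T}h_\gamma^{\ep_j\vp(p_j\gamma)} .
\]
By the choice of $\vp$, we have $S_k'\cdots S_1'=h$.
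Together with \eqref{eq:error}, this gives
\[
\rho''(w)=\rho'(w)\,h=v_0^{-1}gv_0,
\]
and (1) is proved.

Part (2) follows from Lemma~\ref{lem:roots}, since $G$ acts on $\cM$ and the element constructed there moves a maximal point.

For (3), write $w=w_0^m$, where $m\geq1$ and $w_0$ is not a proper power.
By (1), a dilation $\delta$ is a value of $w_0$, and so the dilation $\delta^m$ is a value of $w$.
By Lemma~\ref{lem:chains}, all dilations are values of $w$, and Proposition~\ref{prop:product} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The identity is a value of every word, and every other element of $H(\bS^2)$ moves a maximal point.
So the statement for the sphere is a case of Theorem~\ref{thm:words}.
Now let $M$ be the sphere minus a Cantor set.
Then $\cM=\cE(M)\cong2^\bn$, and the homomorphism $H(M)\to\Homeo(\cM)$ is surjective \cite{Richards}.
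Every nontrivial element of $\Homeo(\cM)$ lifts to a normal generator, so parts (1) and (3) of Theorem~\ref{thm:words} descend to $\Homeo(2^\bn)$.
Proper powers are not surjective by Lemma~\ref{lem:roots}.
\end{proof}

\end{document}
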